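# Splitting a Censored Sample by Reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maller, Resnick and Shemehsavar showed that an iid censored sample falls into two independent iid subsamples once the largest uncensored time and the number of observations beyond it are given. We give a short proof of this theorem. Changing the sign of every censored time turns the largest uncensored time into an ordinary sample maximum. Given that this maximum equals $t$, the other observations are iid, and the two subsamples are the observations on either side of the point $-t$. The finite sample distributions that accompany the theorem then follow in a few lines each.

## 1. Introduction

A Kaplan–Meier estimator [2] makes its last jump at the largest uncensored observation and stays level from there to the end of the data. The length of this level stretch, and the number of censored times on it, are used to judge whether a population contains cured individuals and whether it has been followed for long enough. Exact distributions for such statistics rest on the splitting theorem of Maller, Resnick and Shemehsavar [5, Theorem 2.1], which describes the sample below and above the largest uncensored time.

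The proof in [5], the only one we know of, begins by fixing the number $r$ of observations above that time. It sums over the possible index sets, conditions on a latent lifetime, and identifies the resulting factors with probabilities for auxiliary truncated samples. The cases $r=0$ and $r=n-1$ are checked separately. A further argument is then needed to show that certain counts are conditionally multinomial. (References to [5] and [6] are to the arXiv versions.)

Our aim is to obtain all of this from a simpler fact, in which $r$ does not appear: *given the largest uncensored time, the other $n-1$ observations form a single iid sample.* This becomes visible when the censored times are reflected onto the negative axis. The split is then made at a non-random point, and $r$ enters last, as a binomial count. There are no index sets to enumerate and no boundary cases. The one step shared with the proof in [5] is conditioning on the observation that attains the maximum.

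The results are stated in Section 2. Section 3 discusses an application to testing for sufficient follow-up, and the proofs are in Section 4. The theorems are those of [5], and our contribution is their proof. We do not treat the asymptotic results of that paper.

The ingredients are classical. Recording censored times with a minus sign is a familiar data convention, used for example in the Cox objective of the XGBoost software. The conditional law of a sample given its maximum belongs to the theory of order statistics; see David and Nagaraja [1, Section 2.5] and, for multivariate versions, Kaufmann and Reiss [3]. Sorting an iid sample by membership of a fixed set is the idea of the *découpage de Lévy* [9, p. 212], which is used in [4] and [5] to separate censored from uncensored observations. Both facts are proved below in the form needed. It is also already noted in [5] that the largest uncensored time is a maximum of $n$ iid variables, with the censored ones set to zero. For background on cure models see Maller and Zhou [8] and the survey [7].

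## 2. Reflecting and Splitting the Sample: Finite Sample Results

### 2.1. Setting up: the model and its reflection

Let $F$ and $G$ be continuous cumulative distribution functions (cdfs) on $[0,\infty)$ with $F(0)=G(0)=0$, and let $0<p\le 1$. Individual $i$ has a lifetime $T_i^*$ with cdf $F^*=pF$, the remaining mass $1-p$ being at infinity, and a censoring time $U_i$ with cdf $G$. All these variables are independent. We observe
$$
T_i=T_i^*\wedge U_i,\qquad C_i=\mathbf 1\{T_i^*\le U_i\},\qquad 1\le i\le n .
$$
A bar denotes a tail, so $\overline G=1-G$. The cdf $H=1-\overline F^*\,\overline G$ of $T_i$ is continuous, and $\tau_H\le\infty$ is its right endpoint. We drop the subscript for a generic observation, and write $(X\mid E)$ for a variable having the law of $X$ given the event $E$.

Define the *reflected sample* by
$$
Z_i=\begin{cases}\phantom{-}T_i,&\text{if } C_i=1,\\ -T_i,&\text{if } C_i=0.\end{cases}
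$$
The $Z_i$ are iid, and their cdf $K$ is continuous because $|Z_i|=T_i$ has no atoms. For $t\ge0$ the events $\{Z<-t\}$, $\{|Z|<t\}$ and $\{0<Z\le t\}$ are, up to null sets, $\{t<U<T^*\}$, $\{T<t\}$ and $\{T^*\le t\wedge U\}$. Hence
$$
K(-t)=\int_t^{\tau_H}\overline F^*(z)\,\mathrm dG(z),\qquad K(t)-K(-t)=H(t),\qquad \mathrm dK(t)=\overline G(t)\,\mathrm dF^*(t), \tag{2.1}
$$
where the integral is $0$ for $t\ge\tau_H$.

### 2.2. The splitting theorem

Let $M(n)=\max_i T_i$ be the largest observation and $M_u(n)=\max_i C_iT_i$ the largest uncensored one. Let $S_n^<$ list the $T_i$ smaller than $M_u(n)$, and $S_n^>$ those larger, each in order of their indices. The members of $S_n^>$ are all censored, and their number is denoted by $N_c^>$. If the whole sample is censored, then $M_u(n)=0$ and $N_c^>=n$.

Let $T^{>,c}(t)$ be a censored time conditioned to exceed $t$, so that
$$
P\big(T^{>,c}(t)>x\big)=\frac{\int_x^\infty\overline F^*(z)\,\mathrm dG(z)}{\int_t^\infty\overline F^*(z)\,\mathrm dG(z)},\qquad x\ge t. \tag{2.2}
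$$

**Theorem 2.1** [Splitting at $M_u(n)$]. *Let $0\le r\le n-1$.*

*(i) For $0\le t\le\tau_H$,*
$$
P\big(0\le M_u(n)\le t,\ N_c^>=r\big)=n\binom{n-1}{r}\int_0^t\Big(\int_y^{\tau_H}\overline F^*(z)\,\mathrm dG(z)\Big)^{r}H^{n-r-1}(y)\,\overline G(y)\,\mathrm dF^*(y). \tag{2.3}
$$

*(ii) Given $M_u(n)=t$ and $N_c^>=r$, the lists $S_n^<$ and $S_n^>$ are independent. The first consists of $n-r-1$ iid copies $T_j(t)$ of $(T\mid T<t)$, and the second of $r$ iid copies $T_l^{>,c}(t)$ of $T^{>,c}(t)$. Thus, for Borel sets $B\subseteq\mathbb R_+^{n-r-1}$ and $A\subseteq\mathbb R_+^r$,*
$$
\begin{aligned}
&P\big(S_n^<\in B,\ S_n^>\in M_u(n)+A\ \big|\ M_u(n)=t,\ N_c^>=r\big)\\
&\qquad=P\big((T_j(t))_{j\le n-r-1}\in B\big)\;P\big((T_l^{>,c}(t))_{l\le r}\in t+A\big).
\end{aligned}\tag{2.4}
$$

**Remarks.** (i) As usual, conditional statements hold for almost every value of the conditioning variables. Lists may be empty, and $0^0=1$. The remaining case $r=n$ is the event that every $Z_i$ is negative. Given this event, the $T_i$ are iid copies of $T^{>,c}(0)$.

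(ii) The proof gives Part (ii) for the signed observations. The terms of $S_n^<$ may therefore be taken together with their censoring indicators, as iid copies of $((T,C)\mid T<t)$.

(iii) Since $M(n)$ is a function of $M_u(n)$ and $S_n^>$, conditioning further on $M(n)$, or on $S_n^>$ itself, does not change the law of $S_n^<$. Compare [5, Corollary 5.1].

(iv) Independence of $T_i^*$ and $U_i$ serves only to evaluate $K$ in (2.1). Written in terms of $K$, the results hold for any iid pairs $(T_i,C_i)$ in which $T_i$ has a continuous distribution on $(0,\infty)$.

### 2.3. Distributions of the maximal times

Substituting (2.1) in the next theorem gives the formulae of [5, Theorems 2.2 and 2.3].

**Theorem 2.2** [The two maxima, their difference and their ratio]. *For $t,x,u\ge0$,*
$$
P\big(M_u(n)\le t,\ M(n)\le x\big)=\big(K(t\wedge x)-K(-x)\big)^n,\qquad P\big(M_u(n)\le t\big)=K^n(t), \tag{2.5}
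$$
*and*
$$
P\big(M(n)-M_u(n)\le u\big)=n\int_0^\infty\big(K(t)-K(-t-u)\big)^{n-1}\mathrm dK(t)+\big(K(0)-K(-u)\big)^n. \tag{2.6}
$$
*If $K(0)<1$, then for $v\ge1$,*
$$
P\big(M(n)\le vM_u(n)\ \big|\ M_u(n)>0\big)=\frac{n}{1-K^n(0)}\int_0^\infty\big(K(t)-K(-vt)\big)^{n-1}\mathrm dK(t). \tag{2.7}
$$

### 2.4. Distributions of the counts

Let $N_c^<$ and $N_u^<$ count the censored and the uncensored members of $S_n^<$. The following is [5, Theorem 2.4].

**Theorem 2.3** [The counts]. *Given $M_u(n)=t>0$, the vector $(N_c^>,N_c^<,N_u^<)$ is multinomial with $n-1$ trials and cell probabilities*
$$
\frac{K(-t)}{K(t)},\qquad\frac{K(0)-K(-t)}{K(t)},\qquad\frac{K(t)-K(0)}{K(t)}. \tag{2.8}
$$
*In particular each count is binomial, and $N_c^>+N_c^<$ is Binomial$(n-1,\,K(0)/K(t))$. Given also that $N_c^>+N_c^<=\ell$, the count $N_c^>$ is Binomial$(\ell,\,K(-t)/K(0))$.*

## 3. Discussion: Statistics for Sufficient Follow-up

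When both kinds of observation are present, the largest uncensored time is $\max_i Z_i$ and the largest censored time is $-\min_i Z_i$. Questions about the level stretch of the Kaplan–Meier estimator are thus questions about the two extremes of one iid sample.

As an illustration, take the Maller–Zhou statistic $Q_n$ in the form used in [6], where $nQ_n$ is the number of uncensored observations in $[\,2M_u(n)-M(n),\,M_u(n))$. Let $n\ge3$ and $0<t<x$. To say that $M_u(n)=t$ and $M(n)=x$ is to say that the reflected sample has maximum $t$ and minimum $-x$.

Equation (4.1) below holds for any continuous cdf and, by symmetry, for minima. Apply it to remove the maximum and then the minimum. The remaining $n-2$ values are iid copies of $(Z\mid -x<Z<t)$, so $nQ_n$ is conditionally
$$
\text{Binomial}\Big(n-2,\ \frac{K(t)-K(\max(2t-x,0))}{K(t)-K(-x)}\Big).
$$
This recovers [6, Lemma 4.1(ii)], from which the exact distribution of $Q_n$ is obtained there.

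## 4. Proofs for Section 2

### 4.1. Proof of Theorem 2.1

*Removing the maximum.* Let $W=\max_iZ_i$, so that $M_u(n)=\max(W,0)$. Since $K$ is continuous, the maximum is almost surely attained just once. Delete it, and call the remaining values $V=(V_1,\dots,V_{n-1})$, keeping their order. Each of the $n$ variables $Z_i$ is independent of the other $n-1$, which are iid with cdf $K$. So for Borel sets $D\subseteq\mathbb R$ and $E\subseteq\mathbb R^{n-1}$,
$$
P(W\in D,\ V\in E)=n\int_D P\big((Z_1,\dots,Z_{n-1})\in E,\ Z_1<t,\dots,Z_{n-1}<t\big)\,\mathrm dK(t). \tag{4.1}
$$
Dividing and multiplying the integrand by $K^{n-1}(t)$ shows that $W$ has law $nK^{n-1}(t)\,\mathrm dK(t)$, and that
$$
\text{given } W=t,\ \text{ the } V_j \text{ are iid copies of } (Z\mid Z<t). \tag{4.2}
$$

*Cutting at $-t$.* Fix $t>0$ and work under the conditional law (4.2). Put $I_j=\mathbf 1\{V_j<-t\}$. Then $S_n^>$ lists the $|V_j|$ with $I_j=1$ and, almost surely, $S_n^<$ lists those with $I_j=0$.

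The $I_j$ are iid, taking the value $1$ with probability $K(-t)/K(t)$ and $0$ with probability $H(t)/K(t)$. Their sum $N_c^>$ is therefore binomial. Multiplying by the law of $W$ gives
$$
P\big(M_u(n)\in\mathrm dt,\ N_c^>=r\big)=n\binom{n-1}{r}K^r(-t)\,H^{n-r-1}(t)\,\mathrm dK(t),\qquad t>0.
$$
By (2.1) this integrates to (2.3). The value $M_u(n)=0$ contributes nothing, as then $N_c^>=n$.

Now condition also on the values of $I_1,\dots,I_{n-1}$, with sum $r$. This restricts each $V_j$ separately, so the $V_j$ remain independent. The $r$ of them with $I_j=1$ have the law of $(Z\mid Z<-t)$, and the other $n-r-1$ have the law of $(Z\mid |Z|<t)$. Their absolute values have, respectively, the tail $K(-x)/K(-t)$, $x\ge t$, which is (2.2), and the law of $(T\mid T<t)$. So $(S_n^<,S_n^>)$ has the product law stated in Part (ii). That law depends on the $I_j$ only through $r$, and hence it is also the law given $N_c^>=r$. $\qquad\Box$

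### 4.2. Proof of Theorem 2.2

The two events in (2.5) say that every $Z_i$ lies in $[-x,\,t\wedge x]$ and in $(-\infty,t]$, respectively. This proves (2.5).

Given $W=t>0$, and for $x\ge t$, we have $M(n)\le x$ exactly when every $V_j\ge-x$. By (4.2) this has probability $\big((K(t)-K(-x))/K(t)\big)^{n-1}$. Put $x=t+u$ or $x=vt$ and integrate against $nK^{n-1}(t)\,\mathrm dK(t)$ over $t>0$. For (2.6), add $P(M_u(n)=0,\ M(n)\le u)$, which is given by (2.5). For (2.7), divide by $P(M_u(n)>0)=1-K^n(0)$. $\qquad\Box$

### 4.3. Proof of Theorem 2.3

The three counts are the numbers of $V_j$ in $(-\infty,-t)$, $(-t,0)$ and $(0,t)$. By (4.2) they are multinomial with the probabilities (2.8). The binomial statements follow by merging cells and by conditioning on the total of the first two cells. $\qquad\Box$

## References

[1] David, H. A. and Nagaraja, H. N. (2003). *Order Statistics*, 3rd ed. Wiley.

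[2] Kaplan, E. L. and Meier, P. (1958). Nonparametric estimation from incomplete observations. *J. Amer. Statist. Assoc.* **53**, 457–481.

[3] Kaufmann, E. and Reiss, R.-D. (1992). On conditional distributions of nearest neighbors. *J. Multivariate Anal.* **42**, 67–76.

[4] Maller, R. and Resnick, S. (2020). Extremes of censored and uncensored lifetimes in survival data. arXiv:2002.11239.

[5] Maller, R., Resnick, S. and Shemehsavar, S. (2022). Splitting the sample at the largest uncensored observation. *Bernoulli* **28**, 2234–2259. arXiv:2103.01337.

[6] Maller, R., Resnick, S. and Shemehsavar, S. (2021). Exact and asymptotic tests for sufficient followup in censored survival data. arXiv:2109.02817.

[7] Maller, R., Resnick, S., Shemehsavar, S. and Zhao, M. (2024). Mixture cure model methodology in survival analysis: Some recent results for the one-sample case. *Statist. Surv.* **18**, 82–138.

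[8] Maller, R. A. and Zhou, X. (1996). *Survival Analysis with Long-Term Survivors*. Wiley.

[9] Resnick, S. I. (2008). *Extreme Values, Regular Variation and Point Processes*. Springer.
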